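\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Het}{\mathrm{Het}}

\begin{document}

\title{Drone-based Continuous-Variable Quantum Key Distribution Secure against General Attacks on the Transmitted Local Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stokes encoding has carried continuous-variable quantum key distribution (CV-QKD) over a 1.2 km daylight drone link. It exposes the local oscillator (LO) to the eavesdropper, however, while the available proofs against general attacks assume an ideal heterodyne detector. We prove that a Stokes receiver with a monitoring tap and a specified random dither is equivalent to a quantum channel followed by single-mode heterodyne detection. The error is exponentially small in diamond norm, so the statement covers all inputs, with any number of photons and modes. Together with a similar reduction for the transmitter, this transfers every composable security proof for coherent states and heterodyne detection to the Stokes link, with no trust in the received LO. The cost is below $0.01$ shot-noise units for $2\times10^9$ photons per pulse and a 40 dB polarization threshold. An explicit attack shows that, for bright pulses, this cost is optimal among dithered receivers up to the fraction of light set aside for testing. The work is theoretical and reports no new distance or measured rate.
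\end{abstract}

\section{Introduction}

Mobile platforms can bring quantum key distribution to places that fiber does not reach. Stokes encoding suits them because signal and LO share one beam, so that turbulence affects both alike and the LO filters out daylight \cite{elser}. Zhou et al.\ recently used it to obtain 2.76 kbps from a hovering drone at 1.2 km, and 70.94 kbps from a moving drone at 100 m \cite{zhou}. Other free-space CV-QKD links have reached 9.6 km \cite{zhan}. The drone rates were calculated with the formula of Ref.~\cite{lgg}, which concerns collective attacks and a trusted LO. Composable security against general attacks is now known for Gaussian modulation \cite{lev17,lev26} and for discrete modulation \cite{kamin}. These proofs start from a heterodyne measurement on one mode, and so do not cover a receiver whose LO arrives through the air.

Three obstacles separate such proofs from a drone link. First, the eavesdropper, Eve, can alter the LO and with it the shot-noise level \cite{haseler,jouguet,ma}. Generating the LO at the receiver avoids this \cite{qi,soh}, but gives up the common path. Second, a free-space receiver accepts many modes, and Eve may fill them with entangled light. We show below that she can then lower the shot noise without changing the photon number. Third, a key uses $10^8$ pulses or more, so an approximate detector model must have an extremely small error on every pulse. For threshold detectors, this type of problem is solved by squashing models \cite{beaudry,tsurumaru,gittsovich}. For coherent detection, the closest work is that of Kato et al.\ \cite{kato}, who squash the signal and an untrusted LO into one mode and bound the first two quadrature moments. Entanglement tests with Stokes operators \cite{haseler}, convergence bounds for a known LO \cite{knill}, and randomness certification from tapped untrusted light \cite{drahi} are also available. We know of no earlier result that reproduces the whole outcome distribution, jointly with Eve's system, as the general-attack proofs require.

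We obtain such a result from three ingredients.
$(i)$ Bob tests the total and the cross-polarized photon counts at his tap, and adds a band-limited dither to his data. Using noisy post-processing to make a squashing map exist is an idea from Ref.~\cite{gittsovich}.
$(ii)$ In the proof, most photons are mapped to one oscillator, in the spirit of quantum local asymptotic normality \cite{guta}. Photons that the real device loses are measured virtually, and their outcomes cancel the error of this map exactly, at the price of a noise distribution that might be negative.
$(iii)$ A Bernstein inequality shows that the dither makes this distribution positive, except on an exponentially unlikely event.

The security claim for a Stokes link thereby rises from collective attacks with a trusted LO to general attacks on all the transmitted light. The cost is an explicit excess noise, which vanishes for bright and well-polarized pulses.

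\section{RESULTS}

\subsection{Description of the receiver}

The input is an arbitrary state on the Fock space over $\mathbb C^2\otimes\mathcal K$. Here $\mathbb C^2$ is polarization, with $H$ the nominal LO direction, and $\mathcal K$ contains all spatial and temporal modes admitted by the receiver. We write $\Pi=|V\rangle\langle V|$ and take Pauli matrices in the basis $(H,V)$.

The optical layout is that of Ref.~\cite{zhou}. We assume that it is passive and linear, acts identically on all modes of $\mathcal K$, and ends in photon counters. Each photon is
\begin{itemize}
\item detected at the tap in the $H/V$ basis, with probability $\tau$;
\item detected in the $\sigma_x$ basis or in the $\sigma_y$ basis, with probability $\eta/2$ each;
\item lost otherwise.
\end{itemize}
We assume $0<\tau\le\eta$ and $\tau+\eta<1$. The tap gives counts $m_H,m_V$. The other two arms give count differences $D_1,D_2$, combined as $D=D_1+iD_2$. Choose any $p$ with $0<p\le\min\{\tau,1-\tau-\eta\}$, and put
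\[
q=1-\tau-p,\qquad \theta=\eta/q,\qquad r=p/3,\qquad \omega=q/r\ge3 .
\]

All complex Gaussian variables below are centered and circular, and the variance of a complex variable $X$ is $\E|X-\E X|^2$. Ideal heterodyne detection has the POVM $|\beta\rangle\langle\beta|\,d^2\beta/\pi$. Heterodyne detection with efficiency $\theta$, written $\Het_\theta$, returns $\sqrt\theta\,\beta+\sqrt{1-\theta}\,\gamma$, where $\gamma$ is an independent complex Gaussian of variance one.

Fix $L>0$. A \emph{window} is a triple $(N_-,N_+,\delta)$ of positive numbers, and a pulse lies in it if
\begin{equation}\label{window}
\tau N_-\le m_H+m_V\le\tau N_+,\qquad m_V\le\tau\delta N_+ .
\end{equation}
Each window has the parameters
\begin{gather*}
\lambda=\sqrt{\frac{L}{r\delta N_+}},\qquad \Gamma=1+3\lambda,\qquad \mu=\sqrt{\frac{2L}{\tau N_-}},\qquad \kappa=(2\eta N_+\sqrt\delta)^{-1/3},\\
n_0=(q-\mu)N_-,\qquad v=\theta\eta\Gamma\delta N_+ .
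\end{gather*}
It is \emph{admissible} if
\begin{equation}\label{adm}
\delta\le\min\Big\{\frac1{100},\frac1{10\omega}\Big\},\quad \lambda\le\frac13,\quad \mu<q,\quad \kappa^2\le\min\Big\{\delta,\frac\lambda\omega,\frac1{100\omega}\Big\}.
\end{equation}
For fixed $L$ and small fixed $\delta$, all sufficiently bright windows are admissible. The dither is built from the probability density
\begin{equation}\label{dither}
g(u)=\frac\kappa c\,g_0\Big(\frac{\kappa u}c\Big),\qquad
g_0(u)=\frac{4\pi^2}{\sinh\pi}\,\frac{\cosh\pi+\cos u}{u^4+4\pi^4},\qquad c^2=1+\frac{3\sqrt3}{2\pi^2}.
\end{equation}

Bob keeps a list of $J$ admissible windows. For each pulse he uses the tap counts to select a window containing it, and records the label of that window. He then outputs
\begin{equation}\label{out}
Y=\frac{D+R_0+R_1+iR_2}{\sqrt{\theta n_0}},
\end{equation}
where $R_0$ is complex Gaussian of variance $v$, and $R_1,R_2$ have density $g$. All three are fresh, private and independent. If he selects no window, he records the label $\perp$ and outputs a complex Gaussian of variance one. Let $\mathcal M$ be the resulting channel from the incoming light to the pair (label, $Y$).

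\subsection{Reduction to heterodyne detection}

\begin{theorem}\label{main}
There is a quantum channel $\Lambda$, from the incoming light to a classical label and one bosonic mode, such that
\[
\tfrac12\big\|\mathcal M-(\mathrm{id}\otimes\Het_\theta)\circ\Lambda\big\|_\diamond\le13Je^{-L}.
\]
\end{theorem}

The channel $\Lambda$ can be handed to Eve. Whatever she does to the LO, she could therefore have done to a single signal mode in front of a trusted detector. The remaining loss $\theta$ may either be trusted or be handed to her as well.

Bob does not need single-photon resolution. Noise added to $D$ independently of the light amounts to a displacement of the output mode of $\Lambda$, even if Eve knows its value. The rule that selects the window may also be noisy. If, for every true pair $(m_H,m_V)$, it selects a window violating (\ref{window}) with probability at most $\epsilon_m$, the bound increases by $\epsilon_m$.

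\subsection{Security under relative motion}

Alice modulates the polarization of a pulse of fixed mean photon number $N_A$. We require her to randomize the overall optical phase of every pulse privately, which leaves Bob's statistics unchanged. This step has a purpose. In the encoder of Ref.~\cite{zhou}, the LO amplitude is proportional to $(1+e^{i\phi_1})/2$, and the signal amplitude has modulus proportional to $|1-e^{i\phi_1}|/2$. The LO is thus displaced by exactly the modulus of the signal, which an eavesdropper with a phase reference could exploit.

To encode $\alpha\in\mathbb C$, Alice sets $N'=(\sqrt{N_A}+\sqrt L)^2$ and uses the polarization $|\psi_\alpha\rangle\propto|H\rangle+\alpha N'^{-1/2}|V\rangle$. Call the emitted state $\rho_\alpha$.

\begin{proposition}\label{source}
There is a channel $\mathcal E$ such that $\frac12\|\rho_\alpha-\mathcal E(|\alpha\rangle\langle\alpha|)\|_1\le e^{-L}$ for all $\alpha\in\mathbb C$.
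\end{proposition}

\begin{corollary}\label{sec}
Consider an $n$-pulse protocol in which Alice sends single-mode coherent states, Bob applies $\Het_\theta$ or ideal heterodyne detection, and all other steps are classical. Suppose that it is $\epsilon$-secure against general attacks in the composable trace-distance sense. Run it with the states $\rho_\alpha$ and the outcomes (\ref{out}), and give the labels to Eve. The resulting protocol has the same rule for the key length and is $\epsilon'$-secure against general attacks on all the transmitted light, where
\[
\epsilon'=\epsilon+2n(13J+1)e^{-L}.
\]
\end{corollary}

The hypothesis is established, with explicit key lengths, in Theorem 4.1 of Ref.~\cite{lev26} for Gaussian modulation and in Ref.~\cite{kamin} for discrete modulation.

No model of the motion enters. Pointing errors, turbulence, Doppler shifts within the receiver's band, and polarization correction driven by public data all count as part of the attack. Bob follows fading by using many narrow windows, which raises the required $L$ only by $\ln J$. He may also equalize the pulses, as in the de-fading of Ref.~\cite{pirandola}, by replacing $Y$ with $\sqrt t\,Y+\sqrt{1-t}\,\gamma$ for a label-dependent $t\in[0,1]$. This is a loss channel appended to $\Lambda$. The corollary does not cover discarding or sorting pulses by label, because Eve can correlate the label with $\alpha$.

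\subsection{Noise cost at kilometer-scale loss}

Let an honest pulse arrive in a coherent state with mean photon number $N$ and polarization $|H\rangle+z|V\rangle$. Its counts are independent Poisson variables. Hence $D$ is independent of the label, with mean $\eta Nz/(1+|z|^2)$ and variance $\eta N$. For bright pulses, narrow windows and channel transmittance $T$, the mean of $Y$ thus tends to the usual $\sqrt{\eta T}\,\alpha$. Write the variance of $Y$ as $1+\nu$, so that the excess noise at the detector is $2\nu$ shot-noise units. The variance of $g$ is below $25/\kappa^2$ by Lemma~\ref{bern}, and therefore
\begin{equation}\label{nu}
1+\nu\le\frac{N+N_+\big[\theta\Gamma\delta+80\,(\delta/\eta N_+)^{1/3}\big]}{(1-\mu/q)\,N_-}.
\end{equation}
For fixed $L$ and $N_\pm=N+O(\sqrt N)$, this is $\nu=O(\delta+N^{-1/2})$. As $N\to\infty$ at fixed $\delta$, the bound tends to $\theta\delta=\eta\delta/q$. That limit can be improved by at most the factor $q$.

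\begin{proposition}\label{lower}
Fix $\delta\in(0,\frac12)$. Let $N\to\infty$, with one window satisfying $(N_+-N)/\sqrt N\to\infty$ and $(N-N_-)/\sqrt N\to\infty$. Suppose that Bob outputs $(D+R)/\sqrt s$ on this window, where $R$ is any independent dither and $s/\eta N\to1$. If the receiver is a channel followed by heterodyne detection up to an error tending to zero, then $\liminf\nu\ge\eta\delta$.
\end{proposition}

As an example, take a 90:10 tap and 80\% detection efficiency, so that $\tau=0.08$ and $\eta=0.72$. Choose $p=0.06$, which gives $q=0.86$ and $\omega=43$. Let $N=2\times10^9$, about 2.6 mW of received power at 1550 nm and 10 MHz. Take $N_\pm=N(1\pm4\times10^{-4})$, $\delta=10^{-4}$ and $L=60$. These are assumed values, not measurements from Ref.~\cite{zhou}. Then
\[
\lambda\approx0.122,\qquad\mu\approx8.7\times10^{-4},\qquad\kappa^2\approx1.06\times10^{-5},
\]
so the window is admissible, and (\ref{nu}) gives $\nu<0.005$. With $\delta=10^{-3}$ it gives $\nu<0.01$. For $J=1$ and $n\le10^{12}$, we have $\epsilon'-\epsilon<3\times10^{-13}$.

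To gauge this cost, we evaluate the standard asymptotic Gaussian key rate \cite{weedbrook} with 95\% reconciliation efficiency:
\[
K=0.95\log_2\Big(1+\frac{T'x_A}{1+\nu}\Big)-s(x_+)-s(x_-)+s(x_c).
\]
Here $s(x)=(x+1)\log_2(x+1)-x\log_2x$, $T'=\eta T$, $x_A=\E|\alpha|^2$, $x_B=T'x_A+\nu$, and
\begin{align*}
2x_\pm&=\sqrt{(x_A+x_B+1)^2-4T'x_A(x_A+1)}-1\pm(x_A-x_B),\\
x_c&=x_A-T'x_A(x_A+1)/(x_B+1).
\end{align*}
The 3.468 dB loss of the 1.2 km link \cite{zhou} gives $T'=0.324$. For $x_A=2$, we find $K\approx0.18$ bits per pulse at $\nu=0$ and $K\approx0.12$ at $\nu=0.005$. These figures omit every other noise source, so they are not comparable with the measured rate.

\section{DISCUSSION}

A transmitted LO need not be trusted. After a tap test, a digital dither and phase randomization at the source, a Stokes link inherits the composable security of the single-mode protocol. Compared with Ref.~\cite{zhou}, this removes the restriction to collective attacks and the assumption on the LO. Compared with Refs.~\cite{lev26,kamin}, it derives the heterodyne model from photon counting instead of assuming it. Compared with Ref.~\cite{kato}, it controls the whole measurement on multimode inputs instead of two moments.

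The result does not certify the existing drone data, which were taken without these steps. It also assumes balanced, mode-independent optics, calibrated $\tau$ and $\eta$, and a linear read-out. Wavelength attacks, saturation and digitization before the dither lie outside the model. The dither has finite variance but heavy tails, which should be considered when setting abort thresholds. Future work should extend the proof to imperfect optics, reduce the constant 80 in (\ref{nu}), and test whether a flying platform can hold the required polarization purity.

\section{METHODS}

We identify $\mathbb C$ with $\mathbb R^2$, write $\xi=(a,b)$, and set $\hat f(\xi)=\int e^{i\xi\cdot u}f(u)\,du$. For a power series $F=\sum F_{jk}a^jb^k$, define $\|F\|=\sum|F_{jk}|\kappa^{j+k}$. This norm is submultiplicative. By (\ref{adm}), $\kappa\le0.1$ and $\omega\kappa^2\le0.01$.

\subsection{Properties of the dither}

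\begin{lemma}\label{bern}
The function $g$ is a probability density of variance less than $25/\kappa^2$, and $\hat g$ vanishes outside $[-\kappa,\kappa]$. Let $h$ be a power series with $h(0)=0$, $\|h\|<\infty$ and $h(-\xi)=\overline{h(\xi)}$ for real $\xi$. Then $e^{h}\hat g(a)\hat g(b)$ is the Fourier transform of a real function $g_h$ with $\|g_h\|_1\le\frac32e^{\|h\|}$. If $\|h\|\le\frac12$, then $g_h$ is a probability density.
\end{lemma}

\begin{proof}
Let $P(u)=u^4+4\pi^4$. Its zeros $\pm\pi\pm i\pi$ are also zeros of $\cosh\pi+\cos u$. Thus $g_0$ is entire of exponential type one, and $\hat g_0$ is supported in $[-1,1]$ by the Paley--Wiener theorem. Residues give
\[
\int\frac{\cosh\pi+\cos u}{P(u)}\,du=\frac{\sinh\pi}{4\pi^2},\qquad
\int\frac{u^2(\cosh\pi+\cos u)}{P(u)}\,du=\frac{\sinh\pi}2 .
\]
So $g_0$ is a density of variance $2\pi^2$, and $g$ has variance $(2\pi^2+3\sqrt3)/\kappa^2<25/\kappa^2$.

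We use the Duffin--Schaeffer form of Bernstein's inequality \cite{duffin}. It states that if $F$ is entire of exponential type at most one, and is real with $|F|\le B$ on $\mathbb R$, then $F^2+F'^2\le B^2$ on $\mathbb R$. Apply it to $F=Pf$, where $f$ is real, entire and of type at most one. Since $Pf'=F'-(P'/P)F$ and $\max(P'/P)^2=c^2-1$, Cauchy--Schwarz gives $\sup|Pf'|\le c\sup|Pf|$. Induction then yields
\[
|g_0^{(j)}|\le c^j\,\frac{\cosh\pi+1}{\cosh\pi-1}\,g_0,\qquad\text{so}\qquad |g^{(j)}|\le1.19\,\kappa^jg\quad(j\ge0).
\]
Multiplying a transform by $a^jb^k$ corresponds to applying $(i\partial_1)^j(i\partial_2)^k$. Expanding $e^h-1$ and using $1.19^2<\frac32$, we obtain
\[
|g_h-g\otimes g|\le\tfrac32\,(e^{\|h\|}-1)\,g\otimes g .
\]
The symmetry of $h$ makes $g_h$ real, and $h(0)=0$ gives it integral one. The claims follow because $\frac32(e^{1/2}-1)<1$.
\end{proof}

\subsection{A virtual receiver with the same statistics}

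The real measurement commutes with the total photon number $M$. On the $M$-photon sector it is the $M$-fold product of the single-photon measurement, and it acts trivially on $\mathcal K^{\otimes M}$. We may therefore measure $M$, discard $\mathcal K^{\otimes M}$, and work with an arbitrary state of $M$ qubits and a reference system.

The virtual receiver assigns each qubit independently to one of three classes.
\begin{itemize}
\item \emph{Tap}, with probability $\tau$. It is measured as in the real device, and the label is selected by the same rule.
\item \emph{Probe}, with probability $p$. It is measured in a uniformly random Pauli basis. The six outcomes $k$ have POVM elements $rP_k$, with $P_k$ the Pauli eigenprojectors, and counts $n_k$.
\item \emph{Signal}, with probability $q$. It is embedded in its own bosonic mode by $|H\rangle\mapsto|0\rangle$, $|V\rangle\mapsto|1\rangle$, and measured by $\Het_\theta$.
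\end{itemize}
Let $n_s$ be the number of signal qubits, and let $Z$ be $\sqrt\theta$ times the sum of their outcomes. Let $n_P$ be the number of probes and $n_V$ the number of probes with outcome $V$. Let $S_1,S_2$ be the sums of the $\pm1$ outcomes of the $\sigma_x$ and $\sigma_y$ probes.

In the real device, regard a photon as lost with probability $p$, and as entering the two detection arms, with efficiency $\theta$, with probability $q$. In the latter case its contribution to $D$ has the operator-valued characteristic function
\[
G=1-\theta+\tfrac\theta2(\cos a+\cos b)+\tfrac{i\theta}2(\sigma_x\sin a+\sigma_y\sin b).
\]
On $\mathrm{span}\{|0\rangle,|1\rangle\}$, the heterodyne POVM has density $\pi^{-1}e^{-|\beta|^2}(1-\Pi+|\beta|^2\Pi+\sigma_x\mathrm{Re}\,\beta+\sigma_y\mathrm{Im}\,\beta)$. The contribution of a signal qubit to $Z$ therefore has characteristic function
\[
\tilde G=e^{-\theta|\xi|^2/4}\Big[1-\tfrac{\theta^2}4|\xi|^2\,\Pi+\tfrac{i\theta}2(a\sigma_x+b\sigma_y)\Big].
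\]
Their difference is $G-\tilde G=\Delta_0+\Delta_V\Pi+\Delta_1\sigma_x+\Delta_2\sigma_y$, where
\begin{align*}
\Delta_0&=1-\theta+\tfrac\theta2(\cos a+\cos b)-e^{-\theta|\xi|^2/4},&
\Delta_V&=\tfrac{\theta^2}4|\xi|^2e^{-\theta|\xi|^2/4},\\
\Delta_1&=\tfrac{i\theta}2\big(\sin a-ae^{-\theta|\xi|^2/4}\big),&
\Delta_2&=\tfrac{i\theta}2\big(\sin b-be^{-\theta|\xi|^2/4}\big).
\end{align*}
Give probe outcome $k$ the weight $1+w_k(\xi)$, with
\[
w_k=\frac\omega3\Delta_0+\omega\times
\begin{cases}
0,&k=H,\\ \Delta_V,&k=V,\\ \pm\Delta_1,&k=(\sigma_x,\pm),\\ \pm\Delta_2,&k=(\sigma_y,\pm).
\end{cases}
\]
Because $r\omega=q$, we have the exact identity
\begin{equation}\label{identity}
p+qG=\sum_k r(1+w_k)P_k+q\tilde G .
\end{equation}
Add $\tau[s_H(1-\Pi)+s_V\Pi]$ to both sides and take the $M$th tensor power. The left side is the operator whose expectation is $\E[s_H^{m_H}s_V^{m_V}e^{i\xi\cdot D}]$ in the real device. The right side is the operator whose expectation is $\E[s_H^{m_H}s_V^{m_V}e^{i\xi\cdot Z}\prod_k(1+w_k)^{n_k}]$ in the virtual one.

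Now compare coefficients of $s_H,s_V$, and multiply by the characteristic function of the selected dither. Jointly with the label and the reference system, the law of $D+R_0+R_1+iR_2$ is exactly the law of $Z$ convolved, in each branch $\mathbf n=(n_k)$, with the function $f_{\mathbf n}$ defined by
\begin{equation}\label{kernel}
\hat f_{\mathbf n}(\xi)=\hat g(a)\hat g(b)\,e^{-v|\xi|^2/4}\prod_k(1+w_k)^{n_k}.
\end{equation}
This function is integrable, as shown in Section~\ref{proofmain}. The remaining task is to show that it is almost always nonnegative.

\subsection{What the tap certifies}

Fix an admissible window, and let $W$ be the event (\ref{window}). Define $t$ by $\sinh t=\lambda\sqrt{\delta/2}$, put $t_0=-\ln(1-\mu\tau/q)$, and set
\[
\bar n_P=\Gamma pN_+,\qquad\bar n_V=\Gamma r\delta N_+,\qquad\bar S=2\sqrt{2\Gamma\delta}\,rN_+ .
\]
Consider the seven random variables
\begin{gather*}
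(n_V-\bar n_V)\ln(1+\lambda),\qquad(n_P-\bar n_P)\ln(1+\lambda),\\
t(\pm S_1\pm S_2-\bar S),\qquad t_0(n_0-n_s).
\end{gather*}

\begin{lemma}\label{sample}
For every input state, each of these variables $U_i$ satisfies $\E[1_We^{U_i}]\le e^{-L}$.
\end{lemma}

\begin{proof}
Assign positive weights to the single-qubit outcomes, so that the weighted sum of the POVM elements is at most the identity. Its tensor power is then at most the identity too. Hence the product of the weights over all qubits has expectation at most one. Weights not mentioned below equal one. We also use $(1-xy/\tau)^{\tau/y}\ge1-x$, valid for $0<y\le\tau$ and $0\le x<1$.

\emph{The count $n_V$.} Give weight $1+\lambda$ to probe outcome $V$, and $1-\lambda r/\tau$ to tap outcome $V$. Then (\ref{window}) gives
\[
\E[1_W(1+\lambda)^{n_V}]\le(1-\lambda)^{-r\delta N_+}.
\]
For $\lambda\le\frac13$,
\[
\Gamma\ln(1+\lambda)+\ln(1-\lambda)=3\lambda\ln(1+\lambda)+\ln(1-\lambda^2)\ge\tfrac52\lambda^2-\tfrac98\lambda^2\ge\lambda^2 .
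\]
The claim follows from $\lambda^2r\delta N_+=L$.

\emph{The count $n_P$.} Give weight $1+\lambda$ to all probes and $1-\lambda p/\tau$ to both tap outcomes. The same calculation gives the bound $e^{-\lambda^2pN_+}\le e^{-L}$.

\emph{The sums $S_1,S_2$.} Fix the two signs, and give weights $e^{\pm t}$ to the $\sigma_x$ and $\sigma_y$ probes accordingly. This adds $r[2(\cosh t-1)+(\pm\sigma_x\pm\sigma_y)\sinh t]$ to the weighted sum. We have $2(\cosh t-1)\le\lambda^2\delta/2$ and
\[
\pm\sigma_x\pm\sigma_y\le\sqrt2\,\big[\sqrt\delta\,(1-\Pi)+\Pi/\sqrt\delta\,\big].
\]
The addition is therefore at most $r[x_H(1-\Pi)+x_V\Pi]$, where $x_H=\lambda\delta+\lambda^2\delta/2$ and $x_V=\lambda+\lambda^2\delta/2$. The tap weights $1-x_Hr/\tau$ and $1-x_Vr/\tau$ compensate for it, so
\[
\ln\E[1_We^{t(\pm S_1\pm S_2)}]\le-rN_+[\ln(1-x_H)+\delta\ln(1-x_V)].
\]
Use $-\ln(1-x)\le x+x^2/[2(1-x)]$, together with $\lambda\le\frac13$ and $\delta\le0.01$. This gives $-\ln(1-x_H)\le\delta(\lambda+0.52\lambda^2)$ and $-\ln(1-x_V)\le\lambda+0.76\lambda^2$. The right side above is thus at most $r\delta N_+(2\lambda+1.28\lambda^2)$. On the other hand, $t\ge\lambda\sqrt{\delta/2}\,(1-\lambda^2\delta/12)$ and $\sqrt\Gamma\ge1+1.24\lambda$. Hence $t\bar S\ge r\delta N_+(2\lambda+2.47\lambda^2)$, and the difference exceeds $L$.

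\emph{The count $n_s$.} Give weight $e^{-t_0}$ to signal qubits and $1+\mu$ to both tap outcomes. Then
\[
\ln\E[1_We^{t_0(n_0-n_s)}]\le t_0n_0-\tau N_-\ln(1+\mu).
\]
Here $t_0\le\mu\tau/(q-\mu\tau)$ and $n_0\le(1-\mu)(q-\mu\tau)N_-$. The right side is therefore at most $\tau N_-[\mu(1-\mu)-\mu+\mu^2/2]=-L$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

\emph{Step 1: size of the correction.} The lowest-order terms of $\Delta_0$ and $\Delta_1$ are
\[
\theta\Big[\Big(\frac1{48}-\frac\theta{32}\Big)(a^4+b^4)-\frac\theta{16}a^2b^2\Big],\qquad
\frac{i\theta}2\Big[\Big(\frac\theta4-\frac16\Big)a^3+\frac\theta4ab^2\Big].
\]
Their norms are at most $\theta\kappa^4/12$ and $\theta\kappa^3/6$. The higher terms contribute at most $0.023\,\theta\kappa^6$ and $0.068\,\theta\kappa^5$, respectively. Treating $\Delta_2$ likewise and expanding $\Delta_V$, we get
\begin{gather*}
\|\Delta_0\|\le0.084\,\theta\kappa^4,\qquad\|\Delta_{1,2}\|\le0.168\,\theta\kappa^3,\\
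\|\Delta_V\|\le0.503\,\theta\kappa^2,\qquad\|\Delta_V-\theta^2|\xi|^2/4\|\le0.251\,\theta\kappa^4 .
\end{gather*}
It follows that $\|w_V\|\le0.504\,\omega\theta\kappa^2$, and $\|w_k\|\le0.171\,\omega\theta\kappa^3$ for the other outcomes. Now $\|\ln(1+w)-w\|\le\|w\|^2/[2(1-\|w\|)]$. This remainder is at most $0.128\,\omega^2\theta\kappa^4$ for $k=V$, and at most $0.001\,\omega\theta\kappa^4$ otherwise. Define
\[
h=\sum_kn_k\ln(1+w_k)-\omega\theta^2n_V|\xi|^2/4 .
\]
The terms $\pm\Delta_1$ and $\pm\Delta_2$ add up to $S_1\Delta_1$ and $S_2\Delta_2$, so
\begin{equation}\label{hbound}
\|h\|\le\omega\theta\big[0.029\,\kappa^4n_P+0.38\,\omega\kappa^4n_V+0.168\,\kappa^3(|S_1|+|S_2|)\big].
\end{equation}
Since $v=\omega\theta^2\bar n_V$, Eq.~(\ref{kernel}) becomes
\begin{equation}\label{kernel2}
\hat f_{\mathbf n}=\hat g(a)\hat g(b)\,e^{h}\,e^{-\omega\theta^2(\bar n_V-n_V)|\xi|^2/4}.
\end{equation}

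\emph{Step 2: good branches.} Let $U=\max_iU_i$, and call a branch good if $U\le0$. At the thresholds $\bar n_P,\bar n_V,\bar S$, the right side of (\ref{hbound}) is at most
\[
\eta N_+\big[\Gamma\kappa^4(0.087+0.38\,\omega\delta)+0.476\sqrt{\Gamma\delta}\,\kappa^3\big]\le0.93\,\eta N_+\sqrt\delta\,\kappa^3<\tfrac12 .
\]
We used $\omega\theta r=\eta$, $\Gamma\le2$, $\omega\delta\le0.1$ and $\kappa\le\sqrt\delta$. On a good branch, the last factor of (\ref{kernel2}) is the characteristic function of a Gaussian, possibly degenerate. By Lemma~\ref{bern}, $f_{\mathbf n}$ is then a probability density.

\emph{Step 3: bad branches.} Suppose that $U>0$. If $n_V>\bar n_V$, absorb the last factor of (\ref{kernel2}) into $h$. This adds at most $\omega\kappa^2(n_V-\bar n_V)/2$ to its norm. The counts $n_P$ and $n_V$ exceed their thresholds by at most $U/\ln(1+\lambda)\le1.2\,U/\lambda$. The sum $|S_1|+|S_2|$ exceeds its threshold by at most $U/t\le U/(0.7\lambda\sqrt\delta)$. By (\ref{hbound}) and (\ref{adm}), the norm of the exponent is at most
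\[
\frac12+\Big(0.505\,\omega\kappa^2\,\frac{1.2}\lambda+\frac{0.168\,\omega\kappa^3}{0.7\lambda\sqrt\delta}\Big)U\le\frac12+U .
\]
Lemma~\ref{bern} gives $\|f_{\mathbf n}\|_1\le2.5\,e^U$.

\emph{Step 4: the channel.} The channel $\Lambda$ performs the virtual procedure, but leaves the signal modes unmeasured. It outputs the label. If the label is $\perp$ or the branch is bad, it outputs the vacuum. Otherwise $A=n_s/n_0\ge1$, and it proceeds as follows.
\begin{enumerate}
\item Keep only the symmetric combination of the $n_s$ signal modes.
\item Amplify it with a quantum-limited amplifier of gain $A$.
\item Displace it by $\zeta+u/(\theta\sqrt{n_0})$, where $u$ has density $f_{\mathbf n}$ and $\zeta$ is complex Gaussian of variance $(A-1)(1-\theta)/\theta$.
\end{enumerate}
These are physical operations, so $\Lambda$ is a channel.

Heterodyne detection is covariant under passive mixing of modes. Thus $Z$ is distributed as $\sqrt{\theta n_s}\,(\sqrt\theta\,\beta+\sqrt{1-\theta}\,\gamma)$, where $\beta$ is the ideal heterodyne outcome of the symmetric mode. The amplifier turns this outcome into $\sqrt A\,\beta$. Applying $\Het_\theta$ after $\Lambda$ therefore gives
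\[
\sqrt\theta\Big(\sqrt A\,\beta+\zeta+\frac u{\theta\sqrt{n_0}}\Big)+\sqrt{1-\theta}\,\gamma' ,
\]
with $\gamma'$ a fresh complex Gaussian of variance one. Jointly with the reference system, this has the law of $(Z+u)/\sqrt{\theta n_0}$.

By (\ref{kernel}), the two channels in the theorem agree on the good branches. They also agree on $\perp$. A bad branch contributes to the trace norm of their difference at most its probability times $\|f_{\mathbf n}\|_1+1\le3.5\,e^U$. Since $e^U\le\sum_ie^{U_i}$, Lemma~\ref{sample} bounds the total by $3.5\times7\,e^{-L}$ for each window. Summing over the windows and halving proves the theorem. \qed

\subsection{The transmitter and the composed protocol}

\begin{proof}[Proof of Proposition~\ref{source}]
The state $\rho_\alpha$ is a mixture of the states $|\psi_\alpha\rangle^{\otimes M}$, with $M$ Poisson of mean $N_A$. The channel $\mathcal E$ places its input in polarization $V$, adds the coherent state $|\sqrt{N'}\rangle$ in polarization $H$, and measures the total photon number $M'$. This leaves $|\psi_\alpha\rangle^{\otimes M'}$, with $M'$ Poisson of mean $N'+|\alpha|^2$. The channel then samples $M$ independently. It discards $M'-M$ photons if $M\le M'$, and outputs the vacuum otherwise. The trace distance from $\rho_\alpha$ is at most $\Pr[M>M']$. With $x=\sqrt{N'/N_A}>1$,
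\[
\Pr[M>M']\le\E\,x^{M-M'}\le e^{N_A(x-1)+N'(1/x-1)}=e^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sec}]
Fix an attack on the Stokes protocol. One pulse at a time, replace each $\rho_\alpha$ by $\mathcal E(|\alpha\rangle\langle\alpha|)$ and each $\mathcal M$ by $(\mathrm{id}\otimes\Het_\theta)\circ\Lambda$. The final joint state changes by at most $d=n(13J+1)e^{-L}$ in trace distance.

The new experiment is the single-mode protocol under an attack that includes $\mathcal E$ and $\Lambda$. If that protocol assumes ideal detection, the attack includes the loss $\theta$ as well. Its output is therefore within $\epsilon$ of the state obtained by replacing the keys with ideal keys. This replacement is a channel, so the ideal states of the two experiments also differ by at most $d$. The triangle inequality gives $\epsilon+2d$.
\end{proof}

\subsection{An attack with polarization singlets}

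\begin{proof}[Proof of Proposition~\ref{lower}]
A constant shift is a displacement, so we may assume $\E R=0$. Put $\sigma^2=\E|R|^2/s$. An honest pulse has $\nu=\sigma^2+o(1)$.

Fix $\delta_0<\delta$. Eve sends exactly $N$ photons in distinct modes. Of these, $\lfloor\delta_0N\rfloor$ pairs are in the polarization singlet, and the rest are $H$-polarized. Each singlet contains exactly one $V$ photon, so the pulse satisfies (\ref{window}) with probability tending to one.

An $H$ photon contributes variance $\eta$ to $D$. The two photons of a singlet are detected in the same basis with probability $\eta^2/2$, and then they cancel. A pair therefore contributes $2\eta-\eta^2$. All contributions are bounded, independent, centered and isotropic in covariance. By the central limit theorem, $D/\sqrt s$ tends to a complex Gaussian of variance $w=1-\eta\delta_0$. The shot noise has been lowered although the photon number is exactly $N$.

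For $x>0$, the functions $y\mapsto e^{-x|y+u|^2}$ are bounded and Lipschitz uniformly in $u$. Gaussian integration and Jensen's inequality thus give
\[
\E e^{-x|Y|^2}\ge\frac1{1+xw}\exp\Big(-\frac{x\sigma^2}{1+xw}\Big)-o(1).
\]
For heterodyne detection, with or without loss, every state obeys $\E e^{-x|Y|^2}\le1/(1+x)$. This follows from
\[
\int e^{-x|\beta|^2}|\beta\rangle\langle\beta|\,\frac{d^2\beta}\pi=(1+x)^{-\hat n-1}.
\]
Hence $\liminf\sigma^2\ge\frac{1+xw}x\ln\frac{1+x}{1+xw}$. Letting $x\to0$ and then $\delta_0\to\delta$ proves the claim.
\end{proof}

\end{document}
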